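# Condensation in Fleming–Viot particle systems: a proof by one union bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Journel, Lelièvre and Reygner proved that a Fleming–Viot system of $n$ particles on a countable set condenses into a single moving Dirac mass when its killing rates tend to infinity. We give a short, self-contained proof at full strength. We construct the motion of the condensate first and sample the mutation times afterwards. One union bound then controls the time marginals, the $1/\underline\lambda$ error and the trajectories, with explicit constants. We also shorten the proof of their theorem for a growing number of particles, and improve its rate from $\sqrt{n/\underline\lambda}$ to the optimal order $n/\underline\lambda$.

## 1. Introduction

### 1.1 The model

Let $D$ be a finite or countable set and let $n\ge 2$. We are given mutation rates $q(x,y)$, $x\ne y$, with $\sum_y q(x,y)\le Q$ for all $x$, where $0<Q<\infty$. We are also given bounded killing rates $\lambda(x)$, with $\underline\lambda=\inf_D\lambda>0$.

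Each of $n$ particles moves with rates $q$. A particle at $x$ is also killed at rate $\lambda(x)$, and then jumps onto one of the other $n-1$ particles, chosen uniformly.

Let $E$ be the countable set of empirical measures of $n$ points of $D$. For $\xi\in E$, write $k_x=n\xi(x)$ and $\xi^{x\to y}=\xi+(\delta_y-\delta_x)/n$. The empirical measure $(\pi_t)$ of the system is the Markov chain on $E$ with bounded generator $L=L_m+L_s$, where

$$
L_mf(\xi)=\sum_{x\ne y}k_x\,q(x,y)\,[f(\xi^{x\to y})-f(\xi)],
$$

$$
L_sf(\xi)=\sum_{x\ne y}\frac{\lambda(x)k_xk_y}{n-1}\,[f(\xi^{x\to y})-f(\xi)].
$$

We call the chain generated by $L_s$ *pure selection*. Its absorbing states are the Dirac masses. If it is absorbed at time $\tau$ in $\delta_W$, we call $\tau$ the *fixation time* and $W$ the *fixation site*.

Put

$$
\alpha(x,y)=\frac{\lambda(y)}{\lambda(x)},\qquad
p(\alpha)=\frac1{1+\alpha+\dots+\alpha^{n-1}},\qquad
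\tilde q(x,y)=n\,q(x,y)\,p(\alpha(x,y)). \tag{1}
$$

Thus $p(\alpha)=(\alpha-1)/(\alpha^n-1)$ for $\alpha\neq1$, and $p(1)=1/n$. With $p(\infty)=0$, the function $p$ is continuous on $[0,\infty]$.

We write $\|\cdot\|$ for the total variation norm, normalised to be the $\ell^1$ norm on a countable set. In particular, $\|\mathrm{Law}(U)-\mathrm{Law}(U')\|\le 2\,\mathbb P(U\ne U')$.

### 1.2 The theorems

Consider a sequence of killing rates $\lambda_r$, with $q$ fixed. The corresponding objects are denoted $\pi^r$, $\alpha_r$, $\tilde q_r$, and so on.

**Theorem A.** *Fix $n$ and $\eta\in E$, and let $\pi^r_0=\eta$. Assume that $\underline\lambda_r\to\infty$ and that $\alpha_r(x,y)\to\alpha_\infty(x,y)\in[0,\infty]$ for all $x,y$. Define $\tilde q_\infty$ from $\alpha_\infty$ by (1).*

*Then the law $h_r$ of the fixation site of pure selection started from $\eta$ converges to a probability measure $\eta_\infty$. Let $Y^r$ be the chain on $D$ with rates $\tilde q_r$ and initial law $h_r$, and let $Y$ be the chain with rates $\tilde q_\infty$ and initial law $\eta_\infty$. The following hold.*

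*(a) For every $t>0$, $\ \|\mathrm{Law}(\pi^r_t)-\mathrm{Law}(\delta_{Y_t})\|\to0$.*

*(b) If $\eta=\delta_z$, so that $Y^r_0=z$, then for every $T>0$,*

$$
\sup_{t\le T}\|\mathrm{Law}(\pi^r_t)-\mathrm{Law}(\delta_{Y^r_t})\|\le\frac{2n^4Q(1+nQT)}{\underline\lambda_r}.
$$

*(c) For every $T>0$, $(\pi^r_t)_{t\le T}$ converges in distribution to $(\delta_{Y_t})_{t\le T}$ for the distance $d_T(\mu,\mu')=\int_0^T\|\mu_t-\mu'_t\|\,dt$.*

Parts (a) and (b) are the main theorem of Journel, Lelièvre and Reygner [JLR, Theorem 1], with the constant made explicit. Part (c) is their Theorem 2.

**Theorem B.** *Let the number of particles $n_r$ depend on $r$. Assume that $n_r/\underline\lambda_r\to0$, that $\omega:=\sup_{r,x,y}|\lambda_r(x)-\lambda_r(y)|<\infty$, and that the initial states $\pi^r_0$ converge weakly to a probability measure $\eta$ on $D$. Let $Y$ be the chain with rates $q$ and initial law $\eta$.*

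*Then for every $t>0$, $\pi^r_t$ converges in distribution to $\delta_{Y_t}$ for the norm $\|\cdot\|$. If $\pi^r_0=\delta_z$ for all $r$, then for every bounded Lipschitz function $F$ of a probability measure on $D$, and every $t\ge0$,*

$$
|\mathbb E F(\pi^r_t)-\mathbb E F(\delta_{Y_t})|\le 2(Q+\omega)\big(\|F\|_{\rm Lip}+\omega t\|F\|_\infty\big)\frac{n_r}{\underline\lambda_r}.
$$

This is [JLR, Theorem 3], with $n_r/\underline\lambda_r$ in place of its square root.

### 1.3 Previous results

The only proof of Theorem A in this generality that I know is the one in [JLR]. For (a) and (b), it expands the law of $\pi^r_t$ in powers of $1/\underline\lambda_r$ and uses seven lemmas. These give exponential tails for the fixation time, a characterisation of the committor functions, the kernels of $L_s$ and of its adjoint, and a uniform bound for a Poisson equation in $\ell^1$, among other things. The initial layer is treated separately. Part (c) has its own five-step proof, based on a random time change.

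There are three families of related results.

* **Rare mutations.** Limits in which the jump rate is the mutation rate times a fixation probability are classical. Champagnat and Lambert [CL] prove one for logistic populations, with fixed selection dynamics and no error bound.
* **Finite chains with fast states.** Jia [J] proves convergence of time marginals for general two-time-scale chains on a finite state space, without a rate. For finite $D$, this is close to (a).
* **Perturbed semigroups.** Generators $\gamma B+C$ with $\gamma\to\infty$ are treated by Kurtz [K]. Error bounds are given by Burgarth et al. [B+] for matrices and by Salzmann [S] in Banach spaces. There $B$ is fixed, whereas here $L_s/\underline\lambda_r$ varies with $r$ and its norm may diverge. This route therefore still requires mixing estimates uniform in $r$, the limit of the associated projections, and a further argument for trajectories.

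### 1.4 What is new

The main contribution is the proof of Theorem A. The picture behind it, that fixation usually ends before the next mutation, is that of [CL] and [JLR]. The simplification comes from the order of construction.

We first run every competition to its end, and only then sample the mutation times. The condensate is then *exactly* a Markov chain with rates $\tilde q$, and the fixation times are independent of the mutation times. Apart from the initial fixation, the system can differ from the condensate only if a mutation time falls in one of a few short intervals. A union bound controls this event (Proposition 2), and (a), (b) and (c) all follow from that bound.

The only estimate needed about selection is a first moment. There is no expansion, Poisson equation, operator kernel, exponential tail bound or time change. Beyond the elementary theory of Markov chains, we use only Scheffé's lemma and the fact that bounded Lipschitz functions determine convergence in distribution. No result of the papers above is used.

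Several ingredients are standard. Uniformisation by a Poisson clock goes back to Jensen [Je], and the formula for $p$ to the gambler's ruin and Moran [M]. Drift bounds for absorption times of Moran processes appear in [D+], and the limiting jump chain of Section 4 appears in [J].

The new statements are the explicit constant in Theorem A and the sharp rate in Theorem B. Sections 2–4 prove Theorem A. Section 5 is independent of them and proves Theorem B.

## 2. Pure selection

In Sections 2 and 3 the killing rates are fixed, and we drop the index $r$.

**Lemma 1.** *(i) From any initial state, the number $J$ of jumps of pure selection and its fixation time $\tau$ satisfy*

$$
\mathbb EJ\le n^3,\qquad \mathbb E\tau\le\theta:=\frac{n^3}{2\underline\lambda}.
$$

*(ii) Starting from one particle at $y$ and $n-1$ particles at $x\neq y$, the fixation site is $y$ with probability $p(\alpha(x,y))$, and is $x$ otherwise.*

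*Proof.* (i) Pure selection never enlarges the support. List the initial support as $x_1,\dots,x_d$, where $d\le n$ and $\lambda(x_1)\le\dots\le\lambda(x_d)$. Let $c_j$ be the number of particles in $\{x_1,\dots,x_j\}$, and put

$$
V=c_1^2+\dots+c_d^2\in[0,n^3].
$$

For $a<b$, the moves $x_b\to x_a$ and $x_a\to x_b$ change $V$ by

$$
(b-a)+2\sum_{a\le j<b}c_j\qquad\text{and}\qquad(b-a)-2\sum_{a\le j<b}c_j
$$

respectively. The first move is at least as likely as the second, because $\lambda(x_b)\ge\lambda(x_a)$. So, from any non-Dirac state, the next jump increases $V$ by at least $1$ on average. Hence $\mathbb E\min(J,m)\le n^3$ for every $m$, and $\mathbb EJ\le n^3$.

A non-Dirac state has at least two occupied sites, and each satisfies $k_x(n-k_x)\ge n-1$. Its total jump rate $\sum_x\lambda(x)k_x(n-k_x)/(n-1)$ is therefore at least $2\underline\lambda$. Thus $\mathbb E\tau\le \mathbb EJ/(2\underline\lambda)$.

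(ii) The number $k$ of particles at $y$ moves up and down with rates in the ratio $1:\alpha$, where $\alpha=\alpha(x,y)$. The probability $\varphi(k)$ of fixation at $y$ therefore satisfies $\varphi(k+1)-\varphi(k)=\alpha\,(\varphi(k)-\varphi(k-1))$ for $0<k<n$, with $\varphi(0)=0$ and $\varphi(n)=1$. Summing the increments gives $\varphi(1)(1+\alpha+\dots+\alpha^{n-1})=1$. ∎

## 3. The coupling

Put $\nu=nQ$. Let $M$ be the following Markov kernel on $E$: choose a particle uniformly and, if it is at $x$, move it to $y$ with probability $q(x,y)/Q$; with the remaining probability, do nothing. Then $L_m=\nu(M-I)$. So the Fleming–Viot process is pure selection, interrupted by a step of $M$ at each ring of an independent Poisson clock of rate $\nu$.

**Proposition 2.** *Let $\eta\in E$. Let $\tau_0$ and $W_0$ be the fixation time and site of pure selection started from $\eta$. The process $\pi$ started from $\eta$ can be coupled with a chain $Y$ with rates $\tilde q$, started from $W_0$, so that for all $t\ge0$,*

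$$
\mathbb P(\pi_t\ne\delta_{Y_t})\le\mathbb P(\tau_0>t)+2\nu\theta(1+\nu t). \tag{2}
$$

*Proof.* Take the following objects, all independent:

* a pure selection path $Z^0$ started from $\eta$, with fixation time $\tau_0$ and site $W_0$;
* for each $i\ge1$ and $\xi\in E$, a pure selection path $Z^{i,\xi}$ with initial law $M(\xi,\cdot)$;
* a Poisson clock of rate $\nu$, with rings $S_1<S_2<\cdots$. We set $S_0=0$.

*The particle system.* Put $\pi_t=Z^0_t$ for $t<S_1$. For $i\geq 1$, put

$$
\pi_t=Z^{i,\xi}_{t-S_i}\quad\text{for }S_i\le t<S_{i+1},\qquad\text{where }\xi=\pi_{S_i-}.
$$

At each ring this process makes a step of $M$ and starts a fresh run of pure selection. So it has generator $L$.

*The condensate.* For $i\ge1$, define recursively $Z^i=Z^{i,\xi}$ with $\xi=\delta_{W_{i-1}}$, and let $\tau_i$ and $W_i$ be the fixation time and site of $Z^i$. These variables do not depend on the clock. By Lemma 1, $\mathbb E\tau_i\le\theta$ for all $i\geq0$, and $(W_i)$ is a Markov chain with transition probabilities

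$$
K(x,y)=\frac{q(x,y)}{Q}\,p(\alpha(x,y))=\frac{\tilde q(x,y)}{\nu},\qquad y\ne x. \tag{3}
$$

Put $Y_t=W_i$ for $S_i\le t<S_{i+1}$. Since $(W_i)$ is independent of the clock, $Y$ is a Markov chain with rates $\tilde q$.

*The union bound.* Fix $t$. For $i\ge1$, let $B_i$ be the event that

$$
S_{i-1}\le t\qquad\text{and}\qquad S_i\in[S_{i-1},\,S_{i-1}+\tau_{i-1}]\cup[t-\tau_i,\,t].
$$

In words, ring $i$ comes too soon after the previous one, or too shortly before $t$.

Suppose that $\tau_0\le t$ and that no $B_i$ occurs. Let $j$ be such that $S_j\le t<S_{j+1}$. For $1\le i\le j$ we have $S_i-S_{i-1}>\tau_{i-1}$. So if $\pi$ follows $Z^{i-1}$ on $[S_{i-1},S_i)$, then $\pi_{S_i-}=\delta_{W_{i-1}}$, and $\pi$ follows $Z^i$ on the next interval. By induction, $\pi_t=Z^j_{t-S_j}$. Also $t-S_j\ge\tau_j$: this is our assumption if $j=0$, and it follows from the failure of $B_j$ if $j\ge1$. Therefore $\pi_t=\delta_{W_j}=\delta_{Y_t}$.

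It remains to bound $\mathbb P(B_i)$. Condition on all the selection paths and on $S_1,\dots,S_{i-1}$. The two intervals in the definition of $B_i$ are then fixed, and $S_i$ has a density bounded by $\nu$. Hence

$$
\mathbb P(B_i)\le\nu\,\mathbb E\big[(\tau_{i-1}+\tau_i)\mathbf 1_{S_{i-1}\le t}\big]\le2\nu\theta\,\mathbb P(S_{i-1}\le t),
$$

where the last step uses the independence of the fixation times and the clock. Since $\sum_{i\ge1}\mathbb P(S_{i-1}\le t)=1+\nu t$, this proves (2). ∎

## 4. Proof of Theorem A

We first check that $Y^r$ converges to $Y$, and then apply (2).

**The initial law.** Let $P_r$ be the transition matrix of the jump chain of pure selection, on the finite set of states supported in $\operatorname{supp}\eta$. The Dirac masses are absorbing. For a non-Dirac state $\xi$ and occupied sites $x\ne y$,

$$
P_r(\xi,\xi^{x\to y})=\frac{k_xk_y}{\sum_{z:\,k_z>0}\alpha_r(x,z)\,k_z(n-k_z)}. \tag{4}
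$$

The denominator converges in $[1,\infty]$, since its term $z=x$ is at least $1$. So $P_r$ converges to a stochastic matrix $P_\infty$. Let $h_\infty(x)$ be the probability that the $P_\infty$-chain started from $\eta$ is absorbed at $\delta_x$.

By Lemma 1 and Markov's inequality, the $P_r$-chain is still unabsorbed after $m$ steps with probability at most $n^3/m$. This bound passes to $r=\infty$. Hence

$$
0\le h_r(x)-P_r^m(\eta,\delta_x)\le n^3/m\qquad\text{for all }r\le\infty.
$$

Letting $r\to\infty$ and then $m\to\infty$ shows that $h_r\to\eta_\infty:=h_\infty$. The limit is a probability measure because $\operatorname{supp}\eta$ is finite.

**The chain.** For $r\le\infty$, let $(W^r_i)$ be the chain with initial law $h_r$ and kernel $K_r$ given by (3). Run at the rings of an independent Poisson clock of rate $\nu$, it gives $Y^r$, or $Y$ when $r=\infty$.

We have $K_r(x,y)\to K_\infty(x,y)$ for $y\ne x$, by continuity of $p$. The same holds for $y=x$ by dominated convergence, since the off-diagonal entries are at most $q(x,y)/Q$. So for each $m$, the law of $(W^r_0,\dots,W^r_m)$ converges pointwise on $D^{m+1}$ to that of $(W^\infty_0,\dots,W^\infty_m)$. By Scheffé's lemma, the total variation distance $e_r(m)\le2$ between these laws tends to $0$.

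Let $N$ be the number of rings in $[0,T]$. Conditioning on the clock, whose law does not depend on $r$, gives

$$
\big\|\mathrm{Law}\big((Y^r_t)_{t\le T}\big)-\mathrm{Law}\big((Y_t)_{t\le T}\big)\big\|\le\mathbb E\,e_r(N)\longrightarrow0. \tag{5}
$$

**Conclusion.** Couple $\pi^r$ and $Y^r$ by Proposition 2, and note that $\theta_r=n^3/(2\underline\lambda_r)\to0$.

(a) For $t>0$ we have $\mathbb P(\tau_0>t)\le\theta_r/t$, so the right side of (2) tends to $0$. Together with (5), this proves (a).

(b) If $\eta=\delta_z$, then $\tau_0=0$. By (2), the distance in (b) is at most $4\nu\theta_r(1+\nu T)=2n^4Q(1+nQT)/\underline\lambda_r$.

(c) Integrate (2) over $[0,T]$, using $\int_0^\infty\mathbb P(\tau_0>t)\,dt\le\theta_r$. This gives

$$
\mathbb E\,d_T(\pi^r,\delta_{Y^r})\le2\theta_r\big(1+2\nu T(1+\nu T)\big)\longrightarrow0.
$$

Together with (5), it follows that $\mathbb E\Phi(\pi^r)\to\mathbb E\Phi(\delta_Y)$ for every bounded $d_T$-Lipschitz function $\Phi$. This proves (c). ∎

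## 5. Proof of Theorem B

When $n$ grows, mutations may overlap, and (2) no longer suffices. As in [JLR, Section 5], we estimate one quadratic and one linear function of $\pi_t$. The new step is inequality (8), which replaces a truncation argument and removes the square root.

Drop the index $r$. Write $L_s=L_0+L_1$, where $L_0$ has the constant killing rate $\underline\lambda$ and $L_1$ has the killing rates $\lambda-\underline\lambda\in[0,\omega]$. Let

$$
w(\xi)=\frac{\sum_{x\ne y}k_xk_y}{n(n-1)}=\frac{n^2-\sum_xk_x^2}{n(n-1)}\in[0,1]
$$

be the proportion of pairs of particles that occupy different sites, and put $u(t)=\mathbb E\,w(\pi_t)$.

**Condensation.** Under $L_0$, the moves $x\to y$ and $y\to x$ have the same rate $\underline\lambda k_xk_y/(n-1)$, and they change $\sum_zk_z^2$ by $2\pm2(k_y-k_x)$. Hence

$$
L_0w=-\kappa w,\qquad\text{where }\kappa=\frac{2\underline\lambda}{n-1}.
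$$

The moves of $L_m+L_1$ have total rate at most $n(Q+\omega)$. Each changes $w$ by at most $2/n$, the proportion of pairs containing a given particle. So $u'\le-\kappa u+2(Q+\omega)$, and

$$
u(t)\le w(\pi_0)e^{-\kappa t}+(Q+\omega)\frac n{\underline\lambda}. \tag{6}
$$

**Linear functions.** Let $A$ be the generator of $Y$. For bounded $g$ on $D$, consider the function $\xi\mapsto\langle\xi,g\rangle=\sum_x\xi(x)g(x)$. We have $L_m\langle\xi,g\rangle=\langle\xi,Ag\rangle$, and $L_0\langle\xi,g\rangle=0$ by symmetry. The moves of $L_1$ have total rate at most $\omega nw(\xi)$, and each changes $\langle\xi,g\rangle$ by at most $2\|g\|_\infty/n$. Thus

$$
|L\langle\xi,g\rangle-\langle\xi,Ag\rangle|\le2\omega\|g\|_\infty\,w(\xi).
$$

For bounded $f$, differentiate $s\mapsto\mathbb E\langle\pi_s,e^{(t-s)A}f\rangle$ and apply this bound with $g=e^{(t-s)A}f$. Integrating over $[0,t]$ gives

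$$
|\mathbb E\langle\pi_t,f\rangle-\langle\pi_0,e^{tA}f\rangle|\le2\omega\|f\|_\infty\int_0^tu(s)\,ds. \tag{7}
$$

**Lipschitz functions.** Given $F$, put $f(x)=F(\delta_x)$. Since $\|\xi-\delta_x\|=2(1-\xi(x))$,

$$
|F(\xi)-\langle\xi,f\rangle|\le\sum_x\xi(x)\,|F(\xi)-F(\delta_x)|\le2\|F\|_{\rm Lip}\sum_x\xi(x)(1-\xi(x))\le2\|F\|_{\rm Lip}\,w(\xi). \tag{8}
$$

Now $\mathbb EF(\delta_{Y_t})=\langle\eta,e^{tA}f\rangle$, so (7) and (8) give

$$
|\mathbb EF(\pi_t)-\mathbb EF(\delta_{Y_t})|\le2\|F\|_{\rm Lip}\,u(t)+\|F\|_\infty\Big(2\omega\int_0^tu(s)\,ds+\|\pi_0-\eta\|\Big).
$$

As $r\to\infty$, we have $\kappa\to\infty$ and $n/\underline\lambda\to0$. Also $\|\pi_0-\eta\|\to0$, by Scheffé's lemma. By (6), the right side therefore tends to $0$ for each $t>0$, which proves convergence in distribution. If $\pi_0=\eta=\delta_z$, then $w(\pi_0)=0$, and (6) gives the stated bound. ∎

## 6. Remarks

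None of these remarks is needed for the proofs.

**The form of $\eta_\infty$.** Formula (4) also gives the description of $\eta_\infty$ in [JLR]. Let $\Lambda$ be the set of $x\in\operatorname{supp}\eta$ such that $\alpha_\infty(x,z)>0$ for all $z\in\operatorname{supp}\eta$. Then $\alpha_\infty(x,z)=\infty$ for $x\in\Lambda$ and $z\in\operatorname{supp}\eta\setminus\Lambda$.

So, under $P_\infty$, no particle in $\Lambda$ moves while a particle remains outside $\Lambda$. A particle entering $\Lambda$ chooses its site $y$ with probability proportional to $k_y$, which is a Pólya urn. Afterwards, $P_\infty$ is the jump chain of pure selection on $\Lambda$ with killing rates $\alpha_\infty(x_0,\cdot)$, for any $x_0\in\Lambda$.

**The rate in Theorem B is optimal.** Take $D=\{0,1\}$, $q(0,1)=q(1,0)=1$, constant $\lambda$, and $\pi_0=\delta_0$. Mutation switches each pair of particles between agreeing and disagreeing at rate $2$, so $u'=2-(\kappa+4)u$ exactly. The function $F(\xi)=\xi(0)\xi(1)=\frac{n-1}{2n}w(\xi)$ vanishes on Dirac masses. For fixed $t>0$, as $n/\lambda\to0$,

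$$
\mathbb EF(\pi_t)\sim\frac{(n-1)^2}{2n\lambda}\ge\frac n{8\lambda}.
$$

**Growing $n$ with general killing rates.** Proposition 2 holds for all $n$ and $\lambda$. Its bound tends to $0$ for each $t>0$ whenever $n_r^5/\underline\lambda_r\to0$, with no further assumption on the killing rates.

For example, take $D$ and $q$ as in the previous remark, with $n_r=r$, $\lambda_r(0)=r^6$ and $\lambda_r(1)=r^6(1+1/r)$. By (1) and (2), the limiting condensate jumps from $0$ to $1$ at rate $1/(e-1)$, and back at rate $e/(e-1)$. Since $\alpha_\infty\equiv1$, the conjecture in [JLR, Section 2.3.2] predicts that both rates equal $1$. That conjecture therefore needs an additional hypothesis on $n_r(\alpha_r-1)$.

## References

[B+] D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, *Generalized adiabatic theorem and strong-coupling limits*, Quantum 3 (2019), 152. arXiv:1807.02036.

[CL] N. Champagnat and A. Lambert, *Evolution of discrete populations and the canonical diffusion of adaptive dynamics*, Ann. Appl. Probab. 17 (2007), 102–155. arXiv:math/0601643.

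[D+] J. Díaz, L. A. Goldberg, G. B. Mertzios, D. Richerby, M. Serna and P. G. Spirakis, *Approximating fixation probabilities in the generalized Moran process*. arXiv:1111.3321.

[Je] A. Jensen, *Markoff chains as an aid in the study of Markoff processes*, Skand. Aktuarietidskr. 36 (1953), 87–91.

[J] C. Jia, *Reduction of Markov chains with two-time-scale state transitions*. arXiv:1311.2196.

[JLR] L. Journel, T. Lelièvre and J. Reygner, *Condensation in Fleming–Viot particle systems with fast selection mechanism*. arXiv:2407.02054 (2024).

[K] T. G. Kurtz, *A limit theorem for perturbed operator semigroups with applications to random evolutions*, J. Funct. Anal. 12 (1973), 55–67.

[M] P. A. P. Moran, *Random processes in genetics*, Proc. Cambridge Philos. Soc. 54 (1958), 60–71.

[S] R. Salzmann, *Quantitative quantum Zeno and strong damping limits in strong topology*. arXiv:2409.06469.
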